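# Square Ice on a Rectangle and Fully Packed Loops with a given Link Pattern are #P-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Product and determinant formulae count Fully Packed Loop configurations whose link pattern has a few bundles of arches. We prove that for a general link pattern the count is #P-complete. So is the number of monotone triangles with a given bottom row. More generally, for any fixed nonzero algebraic weights, the six-vertex partition function on a rectangle with prescribed boundary edges is #P-hard, except at free fermions. The proof uses boundary data which leave no freedom other than a dimer covering of an arbitrary bipartite graph.

## 1. Introduction

A Fully Packed Loop configuration (FPL) of size $\nu$ is a subgraph of the $\nu\times\nu$ grid which has degree two at each vertex and uses alternate external edges. Its paths pair these $2\nu$ edges into a noncrossing link pattern $\pi$. Let $A_\pi$ be the number of FPL with pattern $\pi$.

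Di Francesco, Zinn-Justin and Zuber [1], building on de Gier [2], computed $A_\pi$ for three bundles of nested arches. They showed that these boundary data fix so many edges that only a dimer covering of a piece of honeycomb remains to be chosen. The same idea gave formulae for further families [3,4,5], and showed that $A_\pi$ is polynomial in the size of a surrounding bundle [6]. For general $\pi$, the proof of the Razumov–Stroganov conjecture [7] and the integral formulae of [8] determine $A_\pi$, but not in polynomial time. The situation is similar for monotone triangles with a prescribed bottom row, which are counted by Fischer's operator formula [9].

We ask whether these problems have efficient solutions, in the sense discussed in [10]. To our knowledge, neither an algorithm nor a hardness result was known. Counting ice configurations is #P-hard on general graphs [11] and on planar 4-regular graphs [12], and Cai, Fu and Shao have classified all six-vertex weights on planar graphs [13]. Those reductions encode the input in the graph. Here the graph is a plain rectangle, the weights are uniform, and only the boundary varies.

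We answer the question by polynomial interpolation. As in [1], we look for boundary data that leave only a dimer problem, but we arrange for its graph to be arbitrary. The rigidity is established by counting degrees in a polynomial, whereas in [1] it is established edge by edge.

Consider a rectangle of $n$ rows and $L$ columns of vertices. A six-vertex configuration is a set of occupied edges such that each vertex has one of the following types and weights.

| occupied edges | none | all | S, N | W, E | W, N | S, E |
|---|---|---|---|---|---|---|
| weight | $a_1$ | $a_2$ | $b_1$ | $b_2$ | $c_1$ | $c_2$ |

The input is the state of the $2(n+L)$ external edges, and $Z$ is the total weight of the configurations that extend it. Square ice has all weights equal to 1.

A monotone triangle has strictly increasing rows of integers, of lengths $1,\dots,n$, each entry lying weakly between the two below it. Let $\alpha(k)$ be the number of those with bottom row $k=(k_1<\dots<k_n)$. Hardness is meant under polynomial-time Turing reductions.

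**Theorem.**

*(i) Fix six nonzero algebraic weights. Then $Z$ is computable in polynomial time if $a_1a_2+b_1b_2=c_1c_2$, and is #P-hard otherwise.*

*(ii) Computing $\alpha(k)$ is #P-complete, with $k$ written in unary.*

*(iii) Computing $A_\pi$ is #P-complete, even when $\pi$ consists of one bundle of nested arches and of isolated little arches $(i,i+1)$.*

The polynomial case of (i) is the classical free fermion case [14]. The hardness statements are the new part.

## 2. The reduction

We first pass to monotone triangles. Let $\alpha_{u,v}(k)$ be their generating function, with a weight $u$ for each entry equal to its lower left neighbour and a weight $v$ for each entry equal to its lower right neighbour. Thus $\alpha=\alpha_{1,1}$.

Let $Z(k)$ correspond to the boundary condition in which the occupied external edges are all the western ones and the northern ones in columns $k_1,\dots,k_n$. The occupied vertical edges just above the $r$-th row from the south give the row of length $r$ of a monotone triangle, and this is a bijection. Entries equal to their lower left neighbour, to their lower right neighbour, or to neither correspond to vertices $a_2$, $b_1$, $c_2$ respectively.

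Let $X_1,X_2,X_3$ be the numbers of these three types, so that $X_1+X_2+X_3=\binom n2$. Each row has one more vertex $c_1$ than $c_2$, and exactly $|k|=\sum k_i$ vertices have an occupied western edge. The types $c_1$, $b_2$, $a_1$ therefore occur $X_3+n$, $|k|-X_1-X_3-n$ and $nL-|k|-X_2-X_3$ times. Hence

$$Z(k)=a_1^{nL-|k|}\,b_2^{|k|-n}\,c_1^{n}\Big(\frac{c_1c_2}{a_1b_2}\Big)^{\binom n2}\alpha_{u,v}(k),\qquad u=\frac{a_1a_2}{c_1c_2},\quad v=\frac{b_1b_2}{c_1c_2}.\tag{2.1}$$

Put $\mu=u+v-1$. Away from free fermions, $\mu uv\ne0$.

Let $G$ be a bipartite graph with equally many black and white vertices, none of them isolated. Computing its number $\mathcal D(G)$ of dimer coverings is #P-complete [15]. The following four steps extract $\mathcal D(G)$ from values of $\alpha_{u,v}$. They are justified in section 3.

*Step 1.* If a black vertex has degree greater than 3, replace it by two black vertices joined through a new white vertex. Give two of the old edges to the first and the rest to the second. This preserves $\mathcal D(G)$. Repeat until all black degrees are at most 3, and let $g$ be the resulting number of black vertices.

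For each black vertex $b$, choose one edge $bw$ and replace it by a path $b\,w'\,b'\,w$. Call the two edges at $w'$ *marked*. The new graph $G'$ has $m=2g$ vertices of each colour and the same number of coverings. Each black vertex has one marked edge and at most two others. Each covering uses exactly $g$ marked edges, one at each $w'$.

*Step 2.* Give each black vertex of $G'$ a *triple* of three *slots*, with levels $0,1,2$. Assign its marked edge to the slot of level 1, and its other edges to distinct remaining slots.

Now write a word. For each white vertex in turn, write an opening parenthesis, the slots of the edges at that vertex, and a closing parenthesis. Finish with all unassigned slots. The word has $n=5m$ letters, which we identify with their positions $1,\dots,n$. A matching pair of parentheses is called a *bracket*. Different brackets neither cross nor nest.

For example, if $G$ is a single edge, the word is
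$$(\ b_{[1]}\ b'_{[1]}\ )\ (\ b'_{[0]}\ )\ b_{[0]}\ b_{[2]}\ b'_{[2]},$$
where the subscripts are the levels.

*Step 3.* The $m$ brackets and $m$ triples partition $\{1,\dots,n\}$ into *clusters*. Number the clusters from $1$ to $2m$, and let $\gamma_i$ be the number of the cluster containing $i$. Let $\eta_i$ be the level of $i$ if $i$ is a slot, and $0$ otherwise. Consider the bottom rows
$$k_i=Mi+S\eta_i+T\gamma_i,\qquad 1\le i\le n.\tag{2.2}$$
With $d=\binom n2$ and $M_0=(2m+1)d+2n$, take all integers $0\le S,T\le d$ and $M_0\le M\le M_0+d$. Then
$$k_1\ge 2n,\qquad k_{i+1}-k_i\ge 2n,\qquad k_n=O(n^4).\tag{2.3}$$

*Step 4.* The values $\alpha_{u,v}(k)$ on these rows are those of a polynomial $q(M,S,T)$ of degree at most $d$ in each variable. Interpolate it, set $M=-\mu$, and take the coefficient of $S^mT^D$. Here $D=d-4m$ is the number of pairs of positions lying in different clusters. The result is a known nonzero multiple of $\mathcal D(G)$.

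For part (iii) we also need link patterns. For $N\ge k_n$, let $\pi(k,N)$ be the pattern of size $N+n$ with the little arches $(N+1+k_i,\,N+2+k_i)$, $1\le i\le n$, and with $N$ nested arches on the remaining points. Its arches open at
$$1,\ \dots,\ N,\ N+1+k_1,\ \dots,\ N+1+k_n.\tag{2.4}$$
For $n=1$ this is a pattern of [1], with bundles of sizes $k_1$, $1$ and $N-k_1$.

## 3. Proof of the Theorem

Let $E_i$ shift the $i$-th variable by 1, and put $s_i=E_i-1$. Each $s_i$ lowers degrees, so formal power series in the $s_i$ act on polynomials. Define
$$F(s,t)=1+(1-u)s+vt+vst,\qquad \Pi_n=\prod_{1\le i<j\le n}F(s_i,s_j),$$
and
$$V(k)=\prod_{i<j}(k_j-k_i),\qquad H=1!\,2!\cdots(n-1)!.$$

Our starting point is Fischer's formula [9]; weighted versions appear in [16,17]. We include a proof along her lines, to fix the conventions.

**Lemma 1.** *For $k_1<\dots<k_n$, one has $\alpha_{u,v}(k)=\Pi_nV(k)/H$.*

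*Proof of lemma 1.* We use $V/H=\det\big[\binom{k_i}{j-1}\big]$ and induction on $n$, the case $n=1$ being trivial. Put
$$Q(l)=\Pi_{n-1}\det\Big[\binom{l_i}{j}\Big]_{1\le i,j\le n-1}.$$
By induction, the triangles with bottom row $l$ have total weight $s_1\cdots s_{n-1}Q(l)$. We must sum this polynomial over $k_i\le l_i\le k_{i+1}$, with the weights $u,v$ at the two ends, and exclude the coincidences $l_{i-1}=l_i=k_i$.

In one variable, the sum telescopes:
$$u\,(s\varphi)(k)+\sum_{k<l<k'}(s\varphi)(l)+v\,(s\varphi)(k')=\big(F(0,s)\varphi\big)(k')-\big(F(s,0)\varphi\big)(k).$$
So each $l_i$ is attached either to $k_{i+1}$, with the operator $F(0,s_i)$, or to $k_i$, with the operator $-F(s_i,0)$.

Remove the coincidences by inclusion–exclusion. Each contributes an operator $-uv\,s_{i-1}s_i$, and no variable can take part in two of them. Altogether, a point $k_i$ to which both $l_{i-1}$ and $l_i$ are attached carries
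$$-F(0,s_{i-1})F(s_i,0)-uv\,s_{i-1}s_i=-F(s_i,s_{i-1}).$$
The operator $F(s_i,s_{i-1})\Pi_{n-1}$ is symmetric in $i-1$ and $i$. Thus $F(s_i,s_{i-1})Q$ is antisymmetric in $l_{i-1},l_i$, and every such term vanishes.

In each remaining term exactly one point $k_h$ is unattached. These terms add up to
$$\sum_{h=1}^n(-1)^{h-1}\prod_{i<h}F(s_i,0)\prod_{i>h}F(0,s_i)\;Q(k_1,\dots,\widehat{k_h},\dots,k_n).$$
This is $\Pi_n$ applied to the expansion of $\det\big[\binom{k_i}{j-1}\big]$ along its first column. ∎

From now on $\alpha_{u,v}$ denotes this polynomial, of degree at most $d$, at arbitrary arguments. Its values at non-increasing rows were studied in [18]. In particular, the polynomial $q$ of step 4 exists.

For a cluster $C$, let $V_C(x)=\prod(x_j-x_i)$, the product being over $i<j$ in $C$. Put
$$Y=\prod_{\text{triples }C}V_C,\qquad \Gamma=\prod_{i<j,\ \gamma_i\ne\gamma_j}(\gamma_j-\gamma_i),\qquad R(s)=(1+vs)\big(1+(1-u)s\big).$$
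The next lemma shows that a bracket acts nontrivially only on the slots it encloses.

**Lemma 2.** *There is a polynomial $U$ in the operators $s_i$ of the slots, with constant term 1, such that*
$$[T^D]\,\alpha_{u,v}(x+T\gamma)=\frac{\Gamma}{H}\,U\prod_{\text{brackets }\{j<j'\}}\Big(x_{j'}-x_j+\mu(j'-j)+\mu uv\sum_{j<i<j'}\frac{s_i^2}{R(s_i)}\Big)\,Y(x).\tag{3.1}$$

*Proof of lemma 2.* The coefficient of $T^D$ in $V(x+T\gamma)$ is $\Gamma\prod_CV_C(x)$. Since $\Pi_n$ commutes with translations, the left side of (3.1) equals
$$\frac\Gamma H\,\Pi_n\Big(Y\prod_By_B\Big),$$
where $y_B=x_{j'}-x_j$ for a bracket $B=\{j<j'\}$.

Consider polynomials in the slot variables and the $y_B$ which have degree at most 1 in each $y_B$. On them $s_{j'}=\epsilon_B$ and $s_j=-\epsilon_B$, where $\epsilon_B=\partial/\partial y_B$ and $\epsilon_B^2=0$. We group the factors of $\Pi_n$ as follows, using that $F$ is affine in each argument.

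- A slot $i$ to the left of $B$ gives $F(s_i,-\epsilon_B)F(s_i,\epsilon_B)=F(s_i,0)^2$. A slot to the right gives $F(0,s_i)^2$.
- Two distinct brackets give four factors $F(\pm\epsilon_B,\pm\epsilon_{B'})$, whose product is $F(0,0)^4=1$.
- The two ends of $B$ give $F(-\epsilon_B,\epsilon_B)=1+\mu\epsilon_B$.
- A slot $i$ enclosed by $B$ gives, by direct expansion,
$$F(-\epsilon_B,s_i)F(s_i,\epsilon_B)=R(s_i)+\mu\epsilon_B\big(R(s_i)+uv\,s_i^2\big).$$
- Two slots give a factor which involves no $\epsilon_B$.

Pull out the factors $R(s_i)$, and collect them in $U$ with all the other factors free of the $\epsilon_B$. Since $B$ encloses $j'-j-1$ slots, we obtain
$$\Pi_n=U\prod_B\Big(1+\epsilon_B\Big[\mu(j'-j)+\mu uv\sum_{j<i<j'}\frac{s_i^2}{R(s_i)}\Big]\Big).$$
Applying this to $Y\prod_By_B$ gives (3.1). ∎

The choice $M=-\mu$ now leaves only the dimers.

**Lemma 3.** *One has*
$$[S^mT^D]\,q(-\mu,S,T)=\pm\,\frac{\Gamma}{H}\,2^{g}\,(2\mu uv)^m\,\mathcal D(G).\tag{3.2}$$

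*Proof of lemma 3.* Evaluate (3.1) at $x_i=-\mu i+S\eta_i$. As $\eta$ vanishes on brackets, $x_{j'}-x_j+\mu(j'-j)=0$ for each of them. Every bracket is therefore forced to act on a slot that it encloses.

Since $s_i=\partial_i+O(\partial_i^2)$, the operator in (3.1) becomes
$$(\mu uv)^m\prod_B\Big(\sum_{i\text{ enclosed by }B}\partial_i^2\Big)+\text{terms of order greater than }2m.$$
The polynomial $Y$ is homogeneous of degree $3m$. So the terms of higher order contribute only powers of $S$ below $S^m$. The coefficient of $S^m$ is the first term applied to $Y$ and evaluated at $x=\eta$.

Expand the product over $B$. A term chooses one enclosed slot for each bracket, that is, one edge at each white vertex of $G'$. Each $V_C$ is cubic, so a term which chooses the same triple twice vanishes. There are $m$ brackets and $m$ triples, so the surviving terms are exactly the dimer coverings of $G'$.

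To find their weights, let $\xi_0,\xi_1,\xi_2$ be the variables of a triple, indexed by level. Then
$$V_C=\pm(\xi_1-\xi_0)(\xi_2-\xi_0)(\xi_2-\xi_1),$$
with a sign depending only on $C$. At $(0,1,2)$ the second derivatives of this product in $\xi_0,\xi_1,\xi_2$ are $2,-4,2$. Every covering has $m$ edges, of which $g$ are marked. All coverings thus have the same weight $\pm2^m(-2)^g$, which proves (3.2). ∎

It remains to connect monotone triangles to FPL. Put
$$P_\nu(z)=\prod_{1\le i<j\le\nu}(z_j-z_i)(1+z_j+z_iz_j).$$
We use the following result. It is the integral formula and change of basis of [8, section 3 and appendix A], combined with the theorem of Cantini and Sportiello [7]; see also [19, section 2.3].

Let the arches of a link pattern of size $\nu$ open at $o_1<\dots<o_\nu$. Then
$$[z_1^{o_1-1}\cdots z_\nu^{o_\nu-1}]\,P_\nu=\sum_{\pi'}A_{\pi'}\prod_{(i,j)\in\pi'}U_{h(i,j)},\qquad h(i,j)=\#\{l: i\le o_l<j\}-\frac{j-i+1}2.\tag{3.3}$$
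The sum is over link patterns of size $\nu$, and the product is over their arches, with $i<j$. The $U_h$ are values of Chebyshev polynomials. We need only $U_{-1}=0$ and $U_0=1$.

**Lemma 4.** *Suppose that $k_1\ge2n-2$ and $k_{i+1}-k_i\ge3$. For $N\ge k_n$, the number $A_{\pi(k,N)}$ is a polynomial in $N$ of degree at most $|k|$. Its value at $N=-n$ is $(-1)^{|k|+\binom n2}\alpha(k)$.*

*Proof of lemma 4.* Apply (3.3) to the sequence (2.4). We first show that a single pattern $\pi'$ contributes.

Suppose that some arch of $\pi'$ has $h<0$, and take one, $(i,j)$, which is minimal for inclusion. The arches directly under it cover $i+1,\dots,j-1$ and have $h\ge0$. They account for at least $(j-i-1)/2$ of the $o_l$. Hence $h(i,j)=-1$, and the term vanishes. A contributing $\pi'$ therefore has $h\ge0$ on every arch.

Consider an arch $(i,j)$ of such a $\pi'$ with $i>N$, and write $j-i+1=2r$. The $o_l$ beyond $N$ are spaced by at least 3, so at most $(2r+1)/3$ of them lie in $[i,j-1]$. The condition $h\ge0$ forces $r=1$ and $i\in\{N+1+k_1,\dots,N+1+k_n\}$.

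Thus all $N+n$ arches of $\pi'$ open at points of (2.4), and $\pi'=\pi(k,N)$. For this pattern every $h$ is zero, so the right side of (3.3) is $A_{\pi(k,N)}$.

On the left side we extract $z_1^0$, which replaces the factors containing $z_1$ by $\prod_{j>1}z_j(1+z_j)$. The next variable is then set to zero in the same way. After $N$ such steps,
$$A_{\pi(k,N)}=[z^k]\,P_n(z)\prod_{i=1}^n(1+z_i)^N=\sum_{r}p_r\prod_{i=1}^n\binom N{k_i-r_i},\tag{3.4}$$
where $P_n=\sum_rp_rz^r$. Here $0\le r_i\le2n-2\le k_i$, so (3.4) is a polynomial in $N$ of degree at most $|k|$.

For $j\ge0$ one has $\binom{-n}{j}=(-1)^j\binom{j+n-1}{n-1}$. The value of (3.4) at $N=-n$ is therefore
$$(-1)^{|k|}\,P_n(-E_1^{-1},\dots,-E_n^{-1})\prod_i\binom{k_i+n-1}{n-1}.$$
For $u=v=1$ we have $F(s_i,s_j)=1-E_i+E_iE_j$, whence
$$P_n(-E_1^{-1},\dots,-E_n^{-1})=\Pi_n\,\prod_iE_i^{-2(n-1)}\prod_{i<j}(s_j-s_i).$$
The last product is $\det[s_i^{\,j-1}]$. It sends $\prod_i\binom{k_i+n-1}{n-1}$ to
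$$\det\Big[\binom{k_i+n-1}{n-j}\Big]=(-1)^{\binom n2}\,\frac{V(k)}{H},$$
which is unchanged by a common shift of all the variables. Lemma 1 completes the proof. ∎

As a check, for $n=1$ formula (3.4) gives $\binom N{k_1}$. This is the number of plane partitions in a $k_1\times(N-k_1)\times1$ box, in agreement with [1].

*Proof of the theorem.* Suppose that $\mu uv\ne0$. The integer $n$ is at most a constant times the number of edges of $G$. Step 3 involves $(d+1)^3$ bottom rows, with entries $O(n^4)$. The interpolation takes place in a fixed number field, on numbers of polynomial length. By lemma 3 it yields $\pm\mathcal D(G)$, and hence $\mathcal D(G)$.

Thus $\alpha_{u,v}$ is #P-hard with unary input. Formula (2.1), with $L=k_n$, gives the hardness in (i). The case $u=v=1$, where $\mu=1$, gives the hardness in (ii).

By (2.3), all the rows used satisfy the hypotheses of lemma 4. For each of them, the numbers $A_{\pi(k,N)}$ with $k_n\le N\le k_n+|k|$ determine $\alpha(k)$ by one more interpolation. These patterns have size $O(n^5)$, which gives the hardness in (iii). In both (ii) and (iii) the objects counted have polynomial size and can be recognised in polynomial time, so the problems belong to #P.

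Finally, suppose that $a_1a_2+b_1b_2=c_1c_2$. Sweep the rectangle from south-west to north-east by a staircase which cuts $n+L$ edges. Each vertex replaces two adjacent cut edges (W, S) by (N, E). After division by $a_1$, it acts on a single occupied edge by the matrix
$$\frac1{a_1}\begin{pmatrix}c_1&b_1\\ b_2&c_2\end{pmatrix},$$
and on two occupied edges by $a_2/a_1$, which is the determinant of this matrix. Its action is therefore the one induced on the exterior algebra. So $Z/a_1^{nL}$ is either zero or a minor of a product of $nL$ matrices of size $n+L$. ∎

Three consequences follow.

**Corollary 1.** *The following are #P-complete: counting the alternating sign matrices with prescribed first rows, and counting the proper 3-colourings of a rectangular grid with prescribed colours on its border.*

For the first, fill the first $L-n$ rows of an $L\times L$ matrix with a single 1 each, using the columns not in $k$. Read from the bottom, the completions are the monotone triangles with bottom row $k$. The second is (i) for square ice, through the usual bijection with 3-colourings of the faces [20].

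**Corollary 2.** *The following probabilities are #P-hard to compute: that of a given link pattern in the dense $O(1)$ loop model on a half-cylinder, and that of given exit positions in the stochastic six-vertex model, for any fixed rational $0<b_1,b_2<1$.*

By [7], the first is $A_\pi$ divided by the number of alternating sign matrices, which has a product formula. The second is $Z(k)$ with $a_1=a_2=1$, $c_1=1-b_2$ and $c_2=1-b_1$. For these weights $a_1a_2+b_1b_2-c_1c_2=b_1+b_2\ne0$.

**Corollary 3.** *Under the counting exponential time hypothesis, in the hard cases of (i), $Z$ cannot be computed in time $2^{o(n)}L^{O(1)}$.*

Indeed, under this hypothesis the dimer coverings of bipartite graphs with $r$ vertices and $O(r)$ edges cannot be counted in time $2^{o(r)}$ [21], and our reduction has $n=O(r)$. The transfer matrix takes time $2^n(nL)^{O(1)}$, so it is optimal up to the constant in the exponent.

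## 4. Concluding comments

The dimer problem of [1] lives on the grid. Its graph is planar, and it can be solved by a determinant. Our graph need not be planar because the clusters are interleaved. For large $T$ this cannot happen in an increasing row, and we reach such rows only through the interpolation in $M$.

The factor $\mu uv$ in (3.2) accounts exactly for the easy cases of $\alpha_{u,v}$. If $\mu=0$, the operator $\Pi_n$ is symmetric and lemma 1 gives a multiple of $V$. If $uv=0$, the polynomial $F$ factorises and lemma 1 gives a determinant. We have not classified vanishing weights for general boundary conditions.

Increasing $N$ by one surrounds $\pi(k,N)$ with a new arch. The polynomial of lemma 4 is thus, up to a shift, the polynomial $A_\pi(t)$ of [6,19], and $N=-n$ corresponds to $t=-\nu$. Fonseca and Nadeau [19] singled out the values $A_\pi(-\nu)$. For our patterns these values count monotone triangles, up to sign. A related link between the constant term formulae for FPL and for alternating sign triangles was pointed out by Fischer [22].

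Our reductions use many queries and exact cancellations, so they say nothing about approximate counting. They also require an unbounded number of little arches. We do not know whether $A_\pi$ can be computed in polynomial time for every fixed number of bundles.
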